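\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}{\trivlist
  \item[\hskip\labelsep{\itshape Proof.}]\upshape}{\nobreak\noindent
  $\square$\endtrivlist}
\newenvironment{other}[1]{\refstepcounter{theorem}\trivlist
  \item[\hskip\labelsep{\itshape #1~\thesection.\arabic{theorem}.}]
  \upshape}{\endtrivlist\bigbreak}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\height{ht}
\newcommand\id{\mathord{\mathrm{id}}}
\newcommand\Gr{\mathord{\mathcal G\kern-.4ptr}}
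\newcommand\inter[2]{\llbracket#1,#2\rrbracket}
\newcommand\BM{{\text{BM}}}

\begin{document}
\title{On a conjecture of Baumann, Kamnitzer and Knutson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Mirković--Vilonen polytopes arise both from the affine Grassmannian and
from modules over a preprojective algebra. Baumann, Kamnitzer and Knutson
conjectured a direct link between the two: every module $M$ should define
a coherent sheaf on the affine Grassmannian whose $n$-th twist has, as
space of sections, the cohomology of the variety of submodules of
$M[t]/t^n$. We disprove this conjecture in every simply laced type other
than $A_1$, \dots, $A_5$ and $D_4$. It bounds the total Betti number of
this variety by a constant times $n^{\dim M}$, and we construct modules
for which the number of irreducible components is at least
$(n+1)^{(\dim M)^{2-\varepsilon}}$. The construction combines jet schemes
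with Behrend's use of lattice points on a sphere.
\end{abstract}

\section{Introduction}
\label{se:Introduction}
Let $G$ be a simply laced simple group over $\mathbb C$ and let $N$ be a
maximal unipotent subgroup of $G$. Two quite different geometries provide
bases of the algebra $\mathscr O(N)$. One is the affine Grassmannian $\Gr$
of the Langlands dual group, with the cycles $Z$ of Mirković and
Vilonen~\cite{MirkovicVilonen}. The other is the variety of modules over
the preprojective algebra $\Lambda$, with its irreducible components
$Y$~\cite{GeissLeclercSchroer}.

Both geometries produce the same polytopes. When $Z$ and $Y$ correspond
to each other, the moment polytope of $Z$ \cite{Anderson,Kamnitzer} is, up
to sign, the convex hull of the dimension-vectors of the submodules of a
general module in $Y$ \cite{BaumannKamnitzerTingley}. Baumann
\cite{Baumann} explained this by reading the two polytopes from the
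coproduct of $\mathscr O(N)$. His argument compares each geometry with
$\mathscr O(N)$, and one would like to compare them with each other.

Baumann, Kamnitzer and Knutson proposed such a comparison
(\cite{BaumannKamnitzerKnutson}, section~1.7). Given a $\Lambda$-module
$M$, let $\mathbb G_n(M)$ be the projective variety of all
$\Lambda[t]$-submodules of $M[t]/t^n$. They conjectured that for every $M$
there is a coherent sheaf $\mathcal F_M$ on $\Gr$, supported on the union
of the Mirković--Vilonen cycles of the appropriate weight, such that
$$\Gamma\bigl(\Gr,\mathcal F_M\otimes\mathscr L^{\otimes n}\bigr)\cong
\text H^\bullet\bigl(\mathbb G_n(M)\bigr),$$
where $\mathscr L$ is the basic ample line bundle. Weights on the left
should match dimension-vectors on the right, so that an equality of
polytopes appears when $n$ goes to infinity.

There is substantial evidence in \cite{BaumannKamnitzerKnutson}. It is
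shown there that the Euler characteristics of the varieties
$\mathbb G_n(M)$ have the expected asymptotic behavior, and that they give
the exact dimensions of the spaces of sections for Schubert varieties in
cominuscule flag varieties. For modules that come from a representation
of the Dynkin quiver, the authors refer to work of Hilburn, Kamnitzer and
Weekes on Coulomb branches~\cite{HilburnKamnitzerWeekes}, which places the
conjecture in the framework of symplectic duality.

We prove that the conjecture is false. Suppose that the type of $G$ is not
$A_1$, \dots, $A_5$ or $D_4$, which means that $\Lambda$ has wild
representation type~\cite{GeissLeclercSchroer}, and let
$0<\varepsilon<1$. We construct $\Lambda$-modules $M$ with the following
properties. (1)~For every $n\geq1$, the variety $\mathbb G_n(M)$ has at
least $(n+1)^{(\dim M)^{2-\varepsilon}}$ irreducible components. (2)~Its
cohomology in odd degrees also grows at least at this rate. (3)~No
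equivariant coherent sheaf on $\Gr$, whatever its support, has the
required spaces of sections, even for $n$ large.

The obstruction is a matter of growth. The support of $\mathcal F_M$ would
have dimension at most $\dim M$, so the Betti numbers of $\mathbb G_n(M)$
would be $O(n^{\dim M})$. On the other hand, the jets of the quiver
Grassmannians of $M$ form open subsets of $\mathbb G_n(M)$. The equation
$xy=0$ in $\mathbb C[t]/t^n$ defines a variety with $n+1$ irreducible
components (see \cite{GowardSmith} for general monomial equations). It is
therefore enough to find a quiver Grassmannian of $M$ that is locally the
product of an affine space and of more than $\dim M$ nodes.

Every projective variety is a quiver
Grassmannian~\cite{Reineke,Ringel}, but this does not suffice, because
encoding the nodes one at a time increases $\dim M$ at each step. We need
a small module that carries many nodes. The point is that a fixed number
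of equations between $k\times k$ matrices can be encoded by a module of
dimension $O(k)$, and that three such equations can cut out a product of
almost $k^2$ nodes. For the latter we use an idea from additive
combinatorics. Behrend~\cite{Behrend} observed that the lattice points on
a sphere are numerous and contain no three-term progression. Sets without
such progressions were used by Ruzsa and Szemerédi~\cite{RuzsaSzemeredi}
to build dense graphs in which each edge lies in just one triangle, and by
Coppersmith and Winograd~\cite{CoppersmithWinograd} to isolate independent
products inside a bilinear map.

Our modules are special. The conjecture is not decided here for a general
point of an irreducible component $Y$, nor in the six excluded types. The
variant in which cohomology is replaced by Euler characteristic and
$\mathcal F_M$ by a class in $K$-theory also remains open.

The paper is organized as follows. In section~\ref{se:Growth} we state the
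conjecture and derive the bound that it imposes
(Proposition~\ref{pr:Bound}). Section~\ref{se:Jets} contains the system of
matrix equations (Proposition~\ref{pr:Nodes}) and its realization by
invariant subspaces (Proposition~\ref{pr:Invariant}). In
section~\ref{se:Preprojective} we transfer it to the preprojective algebra
and prove the main result, Theorem~\ref{th:Main}.

\section{The growth predicted by the conjecture}
\label{se:Growth}

\subsection{Notation}
\label{ss:Notation}
We work over $\mathbb C$, and cohomology is taken with complex
coefficients. Let $I$ be the set of vertices of the Dynkin diagram of $G$,
let $\{\alpha_i\}_{i\in I}$ be the simple roots, let $Q_+$ be the monoid
that they generate, and let $P$ be the weight lattice. The height is the
linear form $\height$ on $P\otimes_{\mathbb Z}\mathbb Q$ that takes the
value $1$ on each simple root.

The Dynkin diagram is bipartite, so we may orient it in such a way that
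each vertex is a source or a sink. The preprojective relations can then be
written without signs. Thus a $\Lambda$-module is a finite-dimensional
vector space $M=\bigoplus_{i\in I}M_i$ with linear maps
$f_{ji}:M_i\to M_j$, one for each ordered pair of adjacent vertices, such
that
$$\sum_{j\text{ adjacent to }i}f_{ij}f_{ji}=0\quad\text{for each }i\in I.$$
Its dimension-vector is $\sum_{i\in I}(\dim M_i)\,\alpha_i$; the height of
this element is $\dim M$.

We set $R_n=\mathbb C[t]/(t^n)$. Given a finite-dimensional module $M$
over any algebra $A$, we denote by $\mathbb G_n(M)$ the variety of all
$A\otimes R_n$-submodules of $M\otimes R_n$. It is closed in a finite
disjoint union of Grassmannians, hence is projective. When $A=\Lambda$, it
is the disjoint union of the closed subvarieties $\mathbb G_{n,\mu}(M)$
formed by the submodules of dimension-vector $\mu$.

Let $G^\vee$ be the Langlands dual of $G$, let $T^\vee$ be its maximal
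torus, and let $\Gr$ be its affine Grassmannian. The fixed points of
$T^\vee$ in $\Gr$ are the points $L_\lambda$ for $\lambda\in P$. We write
$S_\lambda$ and $T_\lambda$ for the two opposite semi-infinite orbits
through $L_\lambda$. We need the following standard facts
(\cite{MirkovicVilonen}, section~3; see also \cite{Baumann}, section~4).
Each of the families $(S_\lambda)$ and $(T_\lambda)$ is a partition of
$\Gr$ into locally closed subsets. A closed $T^\vee$-invariant subvariety
that meets $S_\lambda$ or $T_\lambda$ contains $L_\lambda$. The
intersection $S_\lambda\cap T_{\lambda'}$, if not empty, has dimension
$\height(\lambda-\lambda')$.

Let $\mathscr L$ be the basic ample line bundle on $\Gr$. As in
\cite{BaumannKamnitzerKnutson}, we regard the characters of $T^\vee$ as
elements of $P\otimes_{\mathbb Z}\mathbb Q$, in such a way that the fiber
of $\mathscr L$ at $L_\lambda$ has weight $\lambda$. We let $T^\vee$ act on
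$\text H^\bullet(\mathbb G_{n,\mu}(M))$ with the weight $-\mu$.

\begin{conjecture}[\cite{BaumannKamnitzerKnutson}, section~1.7]
\label{cj:BKK}
For any $\Lambda$-module $M$ of dimension-vector $\nu$, there exists a
$T^\vee$-equivariant coherent sheaf $\mathcal F_M$ supported on
$\overline{S_0\cap T_{-\nu}}$ such that, for all $n$,
\begin{equation}
\label{eq:BKK}
\Gamma\bigl(\Gr,\mathcal F_M\otimes\mathscr L^{\otimes n}\bigr)\cong
\textup H^\bullet\bigl(\mathbb G_n(M)\bigr)
\end{equation}
as representations of $T^\vee$.
\end{conjecture}

\subsection{Two polynomial bounds}
\label{ss:Bounds}
By a coherent sheaf on $\Gr$ we mean a coherent sheaf on a closed
subscheme of finite type. The bound below does not depend on the support
condition in the conjecture.

\begin{proposition}
\label{pr:Bound}
Let $M$ be a $\Lambda$-module. Suppose that some $T^\vee$-equivariant
coherent sheaf $\mathcal F_M$ on $\Gr$ satisfies \eqref{eq:BKK} for all
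large $n$. Then
$\dim\textup H^\bullet(\mathbb G_n(M))=O\bigl(n^{\dim M}\bigr)$.
\end{proposition}

\begin{proof}
For $n$ large, the dimension of the left-hand side of \eqref{eq:BKK} is a
polynomial in $n$ whose degree is the dimension of the support of
$\mathcal F_M$. So we must show that each irreducible component $Z$ of
this support has dimension at most $\dim M$.

The variety $Z$ is invariant under $T^\vee$. Let $\lambda$ and $\lambda'$
be the weights such that $Z\cap S_\lambda$ and $Z\cap T_{\lambda'}$ are
open and dense in $Z$. Then $Z$ contains $L_\lambda$ and $L_{\lambda'}$,
and $\dim Z\leq\height(\lambda-\lambda')$.

Let $\eta$ be a weight of the fiber of $\mathcal F_M$ at $L_\lambda$. For
$n$ large, the sheaf $\mathcal F_M\otimes\mathscr L^{\otimes n}$ is
generated by its global sections, so $n\lambda+\eta$ is a weight of the
left-hand side of \eqref{eq:BKK}. The weights of the right-hand side have
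heights between $-n\dim M$ and $0$. Letting $n$ go to infinity, we get
$-\dim M\leq\height\lambda\leq0$. The same inequalities hold for
$\lambda'$, whence $\height(\lambda-\lambda')\leq\dim M$.
\end{proof}

Euler characteristics always obey this bound. This is part of the results
of \cite{BaumannKamnitzerKnutson}; we include the short argument.

\begin{lemma}
\label{le:Euler}
For any $\Lambda$-module $M$, we have
$\chi(\mathbb G_n(M))=O\bigl(n^{\dim M}\bigr)$.
\end{lemma}

\begin{proof}
The group $\mathbb C^\times$ acts on $\mathbb G_n(M)$ by rescaling $t$,
and we may compute the Euler characteristic on the fixed locus. The fixed
points are the submodules $\bigoplus_{j=0}^{n-1}U_jt^j$, where
$U_0\subset\cdots\subset U_{n-1}$ are submodules of $M$. There are at most
$(n+1)^{\dim M}$ possibilities for the sequence of their
dimension-vectors. Once this sequence is fixed, we can delete the repeated
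terms. The corresponding part of the fixed locus is thus isomorphic to a
variety of strictly increasing flags of submodules with prescribed
dimension-vectors, and there are finitely many such varieties.
\end{proof}

In the other direction, we will estimate Betti numbers by counting
irreducible components.

\begin{lemma}
\label{le:Components}
The fundamental classes of the irreducible components of a projective
variety $X$ are linearly independent in $\textup H_\bullet(X)$. In
particular, the number of these components is at most
$\dim\textup H^{\textup{even}}(X)$.
\end{lemma}

\begin{proof}
Let $X_1$, \dots, $X_p$ be the components and let $X_i^\circ$ be the set
of smooth points of $X$ that belong to $X_i$. The sets $X_i^\circ$ are
non-empty, open in $X$, and pairwise disjoint. The restriction map
$$\text H_\bullet(X)=\text H^\BM_\bullet(X)\to
\bigoplus_{i=1}^p\text H^\BM_\bullet(X_i^\circ)$$
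sends $[X_i]$ to the nonzero element $[X_i^\circ]$ of the $i$-th summand.
\end{proof}

\section{Jets and matrix equations}
\label{se:Jets}
From now on, the letter $R$ stands for an arbitrary commutative
$\mathbb C$-algebra, and we write $V_R=V\otimes R$ for any vector space $V$.

\subsection{Charts}
\label{ss:Charts}
Let $M$ be a finite-dimensional module over an algebra $A$ and let $K$ be
a vector subspace of $M$, not necessarily a submodule.

\begin{other}{Definition}
The \textit{chart} $\mathscr U_{M,K}$ is the functor that assigns to $R$
the set of all $A\otimes R$-submodules $U$ of $M_R$ such that
$M_R=U\oplus K_R$.
\end{other}

Choose a vector space complement $K^\circ$ of $K$ in $M$. The
$R$-submodules of $M_R$ that are complements of $K_R$ are the graphs of
the $R$-linear maps $K^\circ_R\to K_R$. The stability of such a graph
under $A$ is expressed by polynomial equations of degree at most two.
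Hence $\mathscr U_{M,K}$ is an affine scheme of finite type.

We will make frequent use of the following observation. Let $U$ be a
complement of $K_R$ in $M_R$ and let $U'$ be an $R$-submodule of $M_R$.
Then
\begin{equation}
\label{eq:Rigidity}
\bigl(U'\subset U\ \text{ and }\ U'+K_R=M_R\bigr)\ \text{ or }\
\bigl(U'\supset U\ \text{ and }\ U'\cap K_R=0\bigr)
\quad\Longrightarrow\quad U'=U.
\end{equation}
In particular, two complements of $K_R$ are equal as soon as one contains
the other.

For an affine scheme $\mathscr X$ of finite type, the set
$\mathscr X(R_n)$ is an affine variety, namely the variety of jets of
order $n-1$ of $\mathscr X$. This construction is functorial and commutes
with products.

\begin{lemma}
\label{le:Open}
The variety $\mathscr U_{M,K}(R_n)$ is isomorphic to an open subset of
$\mathbb G_n(M)$.
\end{lemma}

\begin{proof}
The vector space complements of $K\otimes R_n$ in $M\otimes R_n$ form an
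open subset of a Grassmannian, isomorphic to
$\Hom_{\mathbb C}(K^\circ\otimes R_n,K\otimes R_n)$. The graph of a linear
map is stable under $t$ if and only if this map is $R_n$-linear. So the
intersection of this open subset with $\mathbb G_n(M)$ is the closed
subvariety of $\Hom(K^\circ,K)\otimes R_n$ defined by the equations of
$\mathscr U_{M,K}$.
\end{proof}

We denote by $\mathscr C=\Spec\mathbb C[x,y]/(xy)$ the node.

\begin{proposition}
\label{pr:Count}
Suppose that $\mathscr U_{M,K}\cong\mathbb A^m\times\mathscr C^h$ for some
integers $m$ and $h$. Then for each $n\geq1$, the variety $\mathbb G_n(M)$
has at least $(n+1)^h$ irreducible components.
\end{proposition}

\begin{proof}
We have
$$\mathscr C(R_n)=\{(x,y)\in R_n^2\mid xy=0\}=
\bigcup_{j=0}^n\,\bigl(t^jR_n\times t^{n-j}R_n\bigr),$$
a union of $n+1$ distinct vector subspaces of dimension $n$. Therefore
$\mathscr U_{M,K}(R_n)\cong R_n^m\times\mathscr C(R_n)^h$ has $(n+1)^h$
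irreducible components. By Lemma~\ref{le:Open}, their closures are
distinct irreducible components of $\mathbb G_n(M)$.
\end{proof}

\subsection{A system of equations with many nodes}
\label{ss:Nodes}
Let $d$ and $r$ be positive integers and let $S$ be a finite subset of
$\mathbb Z^d$. We denote the Euclidean norm by $|\cdot|$. For a matrix
$X=(X_{a,b})_{(a,b)\in S^2}$ with entries in $R$ and an integer $\rho$, we
define a matrix $\delta_\rho(X)$ by
$$\delta_\rho(X)_{a,b}=\bigl(|a-b|^2-\rho\bigr)\,X_{a,b}.$$
Let $\mathscr X_{S,r}$ be the affine scheme of all triples of matrices
$(X,Y,Z)$ such that
\begin{equation}
\label{eq:System}
\delta_r(X)=0,\qquad\delta_r(Y)=0,\qquad XY=\delta_{4r}(Z).
\end{equation}
We set
$$H_{S,r}=\bigl\{(a,b)\in S^2\bigm||a-b|^2=4r\ \text{ and }\
(a+b)/2\in S\bigr\}.$$

\begin{proposition}
\label{pr:Nodes}
The scheme $\mathscr X_{S,r}$ is isomorphic to the product of an affine
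space and of $\mathscr C^h$, where $h$ is the cardinality of $H_{S,r}$.
\end{proposition}

\begin{proof}
The first two equations in \eqref{eq:System} say that $X_{a,b}=Y_{a,b}=0$
whenever $|a-b|^2\neq r$, and they put no condition on the other entries
of $X$ and $Y$. Let us look at the entry $(a,b)$ of the third equation.

If $|a-b|^2\neq4r$, then this entry expresses $Z_{a,b}$ as a polynomial in
the entries of $X$ and $Y$. As $Z_{a,b}$ occurs nowhere else, we can
discard both the variable and the equation.

If $|a-b|^2=4r$, then $Z_{a,b}$ is a free variable and the equation reads
$\sum_cX_{a,c}Y_{c,b}=0$, where $c$ runs over the points of $S$ such that
$|a-c|^2=|c-b|^2=r$. For such a point, the parallelogram identity gives
$$|a+b-2c|^2=2|a-c|^2+2|c-b|^2-|a-b|^2=0,$$
so $c=(a+b)/2$. The equation is thus void if $(a,b)\notin H_{S,r}$.
Otherwise it is
$$X_{a,\,(a+b)/2}\;Y_{(a+b)/2,\,b}=0,$$
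and both factors are among the entries that the first two equations leave
free.

Each of the pairs $(a,(a+b)/2)$ and $((a+b)/2,b)$ determines $(a,b)$.
Therefore the $h$ equations that remain involve $2h$ distinct variables.
\end{proof}

The next lemma is Behrend's pigeonhole argument~\cite{Behrend}.

\begin{lemma}
\label{le:Behrend}
Let $\ell$ be a positive integer and let $S=\inter1{3\ell}^d$. There
exists a positive integer $r$ such that $H_{S,r}$ has at least
$\ell^{2d-2}/d$ elements.
\end{lemma}

\begin{proof}
The function $v\mapsto|v|^2$ maps $\inter1\ell^d$ to $\inter1{d\ell^2}$,
so takes some value $r$ at least $\ell^{d-2}/d$ times. For each
$v\in\inter1\ell^d$ such that $|v|^2=r$ and each
$c\in\inter{\ell+1}{2\ell}^d$, the pair $(c-v,c+v)$ belongs to $H_{S,r}$.
These pairs are all different.
\end{proof}

\subsection{Invariant subspaces}
\label{ss:Invariant}
We now show that $\mathscr X_{S,r}$ is a chart of a module whose dimension
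is linear in the cardinality $k$ of $S$. A vector space equipped with $s$
endomorphisms is regarded as a module over the free algebra on $s$
generators.

\begin{proposition}
\label{pr:Invariant}
There exist a vector space $V$ of dimension $(3d+17)k$, equipped with
$3d+13$ endomorphisms, and a subspace $K$ of $V$, such that
$\mathscr U_{V,K}\cong\mathscr X_{S,r}$.
\end{proposition}

\begin{proof}
Let $E=\mathbb C^S$. For $j\in\inter1d$, let $D_j$ be the diagonal
endomorphism of $E$ whose entry at $a\in S$ is the $j$-th coordinate of
$a$, and let $D=D_1^2+\cdots+D_d^2$. Expanding $|a-b|^2$, we find
$$\delta_\rho(X)=(D-\rho\,\id)X-2\sum_{j=1}^dD_jXD_j+XD
=\sum_{j=0}^{d+1}A_{\rho,j}\,X\,B_j,$$
where
$$(A_{\rho,0},B_0)=(D-\rho\,\id,\,\id),\qquad
(A_{\rho,j},B_j)=(-2D_j,\,D_j),\qquad
(A_{\rho,d+1},B_{d+1})=(\id,\,D)$$
for $j\in\inter1d$.

We set $V=V_0\oplus V_1\oplus V_2\oplus V_3\oplus V_4$, with
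$$V_0=E^{3d+8},\qquad V_1=V_2=V_3=E^2,\qquad V_4=E^3.$$
An element of $V_0$ is written
$(w,\,x_0,\ldots,x_{d+1},\,y_0,\ldots,y_{d+1},\,z_0,\ldots,z_{d+1},\,u)$.
We consider the $3d+8$ linear maps that send this element to
$$(B_jw,x_j)\in V_1,\qquad(B_jw,y_j)\in V_2,\qquad(B_jw,z_j)\in V_3$$
for $j\in\inter0{d+1}$, to $(y_0,u)\in V_1$, and to
$$\Biggl(\sum_{j=0}^{d+1}A_{r,j}\,x_j,\ \ \sum_{j=0}^{d+1}A_{r,j}\,y_j,\ \
u-\sum_{j=0}^{d+1}A_{4r,j}\,z_j\Biggr)\in V_4.$$
We equip $V$ with these maps, extended by zero, and with the five
projections onto the summands $V_i$. We take $K=\bigoplus_{i=0}^4K_i$,
where $K_0$ is defined in $V_0$ by the equation $w=0$, where
$K_1=K_2=K_3=0\oplus E$, and where $K_4=V_4$.

A complement of $K_R$ in $V_R$ that is stable under the five projections
is a direct sum $\bigoplus_{i=0}^4U_i$, where $U_i$ is a complement of
$(K_i)_R$ in $(V_i)_R$. Thus $U_1$, $U_2$ and $U_3$ are the graphs of
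three endomorphisms $X$, $Y$ and $Z$ of $E_R$, the module $U_4$ is zero,
and $U_0$ is defined by expressing $x_j$, $y_j$, $z_j$ and $u$ as
$R$-linear functions of $w$. Stability under the maps from $V_0$ to $V_1$,
$V_2$ and $V_3$ means that these functions are
$$x_j=XB_jw,\qquad y_j=YB_jw,\qquad z_j=ZB_jw,\qquad u=Xy_0=XYw.$$
This determines $U_0$ and imposes no condition on $(X,Y,Z)$. Lastly, the
map from $V_0$ to $V_4$ sends the element of $U_0$ with first coordinate
$w$ to
$$\bigl(\delta_r(X)w,\ \delta_r(Y)w,\ (XY-\delta_{4r}(Z))w\bigr).$$
Stability under this map is therefore equivalent to \eqref{eq:System}.
We have obtained a bijection
$\mathscr U_{V,K}(R)\to\mathscr X_{S,r}(R)$, natural in $R$.
\end{proof}

\section{Modules over the preprojective algebra}
\label{se:Preprojective}
It remains to replace $V$ by a $\Lambda$-module. We must keep the scheme
structure of the chart, on which the jets depend, and we may only multiply
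the dimension by a constant.

\subsection{Reduction to two linear maps}
\label{ss:TwoMaps}
Let $\Omega$ be the quiver with two vertices, a loop at the first vertex,
and an arrow from the first vertex to the second. A representation of
$\Omega$ is a vector space $W\oplus W'$ with linear maps $\phi:W\to W$ and
$\pi:W\to W'$. Given subspaces $J\subset W$ and $J'\subset W'$, the set
$\mathscr U_{W\oplus W',J\oplus J'}(R)$ consists of the pairs $(U,U')$ of
complements of $J_R$ and $J'_R$ such that $\phi(U)\subset U$ and
$\pi(U)\subset U'$.

The proof below uses the classical encoding of endomorphisms by their
graphs (see for instance \cite{Brenner}).

\begin{lemma}
\label{le:TwoMaps}
Let $V$ be a vector space equipped with $s$ endomorphisms and let $K$ be
a subspace of $V$. There exist a representation $W\oplus W'$ of $\Omega$,
with $\dim W=(s+3)\dim V$ and $\dim W'=2\dim V$, and subspaces
$J\subset W$ and $J'\subset W'$, such that
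$\mathscr U_{W\oplus W',J\oplus J'}\cong\mathscr U_{V,K}$.
\end{lemma}

\begin{proof}
We denote the endomorphisms by $g_4$, \dots, $g_{s+3}$ and we set
$$W=V^{s+3},\qquad W'=V^2,\qquad J=K^{s+3},\qquad J'=K^2.$$
On the $j$-th summand of $W$, the map $\phi$ is the multiplication by $j$,
and the map $\pi$ sends $v$ to $(v,0)$ if $j=1$, to $(0,v)$ if $j=2$, to
$(v,v)$ if $j=3$, and to $(v,g_jv)$ if $j\geq4$.

Let $(U,U')\in\mathscr U_{W\oplus W',J\oplus J'}(R)$. The projections of
$W$ onto its summands are polynomials in $\phi$, so
$U=\bigoplus_{j=1}^{s+3}U_j$, where each $U_j$ is a complement of $K_R$ in
$V_R$. We now apply \eqref{eq:Rigidity} several times. As $U'$ contains
$U_1\oplus U_2$, it is equal to this sum. The inclusion
$\pi(U_3)\subset U'$ then gives $U_3=U_1=U_2$. For $j\geq4$, the inclusion
$\pi(U_j)\subset U'$ gives $U_j=U_1$ and $g_j(U_1)\subset U_1$. Thus
$U_1\in\mathscr U_{V,K}(R)$ and $(U,U')=(U_1^{s+3},U_1^2)$. Conversely,
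every $U_1\in\mathscr U_{V,K}(R)$ defines in this way an element of
$\mathscr U_{W\oplus W',J\oplus J'}(R)$.
\end{proof}

\subsection{The types $D_5$ and $A_6$}
\label{ss:WildTypes}
We fix a representation $(W\oplus W',\phi,\pi)$ of $\Omega$ and subspaces
$J\subset W$ and $J'\subset W'$. We denote by $p:W^2\to W$ the first
projection and by $\iota:W\to W^2$ the inclusion of the second summand, so
that $p\iota=0$.

\begin{lemma}
\label{le:Double}
Let $U$ be a complement of $J_R$ in $W_R$. The complements
$\widetilde U$ of $J_R^2$ in $W_R^2$ such that $p(\widetilde U)\subset U$
and $\iota(U)\subset\widetilde U$ are the modules
$$\bigl\{(u,u'+\psi(u))\bigm|(u,u')\in U^2\bigr\},$$
where $\psi\in\Hom_R(U,J_R)$ is arbitrary and is determined by
$\widetilde U$. They satisfy $p(\widetilde U)=\iota^{-1}(\widetilde U)=U$.
\end{lemma}

\begin{proof}
Let $\widetilde U$ be such a complement. Then $p(\widetilde U)+J_R=W_R$
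and $\iota^{-1}(\widetilde U)\cap J_R=0$, so the last assertion follows
from \eqref{eq:Rigidity}. Hence $\widetilde U/\iota(U)$ is the graph of an
$R$-linear map $\psi$ from $U$ to $W_R/U\cong J_R$. Conversely, for any
$\psi$, each element of $W_R^2$ can be written in a unique way as
$(u+j,\,u'+\psi(u)+j')$ with $(u,u')\in U^2$ and $(j,j')\in J_R^2$.
\end{proof}

Since $U$ is canonically isomorphic to $(W/J)_R$, the parameter $\psi$ is
an $R$-point of the affine space $\Hom(W/J,J)$, which does not depend on
$U$.

\begin{proposition}
\label{pr:Transfer}
Suppose that the Dynkin diagram of $G$ contains a subdiagram of type $D_5$
or $A_6$. There exist a $\Lambda$-module $M$, with
$\dim W\leq\dim M\leq8\dim W+\dim W'$, and a subspace $K$ of $M$, such
that $\mathscr U_{M,K}$ is isomorphic to the product of
$\mathscr U_{W\oplus W',J\oplus J'}$ and of an affine space.
\end{proposition}

\begin{proof}
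A module for a subdiagram can be extended by zero, so we may assume that
$G$ has type $D_5$ or $A_6$. In both constructions, each space $M_i$ is
$W$, $W^2$ or $W'$, and we take $K=\bigoplus_{i\in I}K_i$, where $K_i$ is
respectively $J$, $J^2$ or $J'$. An element of $\mathscr U_{M,K}(R)$ is
then a family of complements $U_i$ of $(K_i)_R$ such that
$f_{ji}(U_i)\subset U_j$ for all adjacent vertices $i$ and $j$.

We begin with the type $D_5$. We number the vertices so that $3$ is
adjacent to $2$, $4$ and $5$, and $1$ is adjacent to $2$. We set
$$M_1=W',\qquad M_2=M_4=M_5=W,\qquad M_3=W^2,$$
and
\begin{gather*}
f_{12}=\pi,\qquad f_{21}=0,\qquad f_{23}=f_{43}=f_{53}=p,\\
f_{32}=\iota,\qquad f_{34}=\iota\phi,\qquad f_{35}=-\iota-\iota\phi.
\end{gather*}
The relation at the vertex $3$ holds because $f_{32}+f_{34}+f_{35}=0$. In
the other relations each term is zero.

Let $(U_i)\in\mathscr U_{M,K}(R)$ and set $U=U_2$. The maps $f_{23}$ and
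$f_{32}$ show that $U_3$ is one of the modules in Lemma~\ref{le:Double}.
As $p(U_3)=U$, the maps $f_{43}$ and $f_{53}$ and \eqref{eq:Rigidity}
force $U_4=U_5=U$. As $\iota^{-1}(U_3)=U$, stability under $f_{34}$ and
$f_{35}$ is equivalent to $\phi(U)\subset U$. The only condition left is
$\pi(U)\subset U_1$. Conversely, any pair
$(U,U_1)\in\mathscr U_{W\oplus W',J\oplus J'}(R)$ and any parameter $\psi$
define an element of $\mathscr U_{M,K}(R)$. Hence
$$\mathscr U_{M,K}\cong\mathscr U_{W\oplus W',J\oplus J'}\times\Hom(W/J,J).$$

We turn to the type $A_6$, with the vertices numbered consecutively. We set
$$M_1=M_5=W,\qquad M_2=M_3=M_4=W^2,\qquad M_6=W',$$
and
\begin{gather*}
f_{12}=f_{54}=p,\qquad f_{21}=f_{45}=-\iota,\qquad f_{65}=\pi,\qquad
f_{56}=0,\\
f_{32}(w,w')=(w,0),\qquad f_{23}(w,w')=(0,w+w'),\\
f_{34}(w,w')=(0,w),\qquad f_{43}(w,w')=(0,\phi(w)+w').
\end{gather*}
The relations at the vertices $2$ and $4$ hold because
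$f_{23}f_{32}=f_{43}f_{34}=\iota p$ and
$f_{21}f_{12}=f_{45}f_{54}=-\iota p$. In the other relations each term is
zero.

Let $(U_i)\in\mathscr U_{M,K}(R)$. Lemma~\ref{le:Double} applies to $U_2$
with $U=U_1$, and to $U_4$ with $U=U_5$. The maps $f_{32}$ and $f_{34}$
then show that $U_3$ contains $U_1\oplus U_5$, so $U_3=U_1\oplus U_5$ by
\eqref{eq:Rigidity}. Since $\iota^{-1}(U_2)=U_1$, stability under $f_{23}$
is equivalent to $U_5\subset U_1$, that is, to $U_5=U_1$. Since
$\iota^{-1}(U_4)=U_5$, stability under $f_{43}$ is then equivalent to
$\phi(U_1)\subset U_1$. The only condition left is $\pi(U_1)\subset U_6$.
The parameters $\psi$ of $U_2$ and $U_4$ remain free, and we conclude that
$$\mathscr U_{M,K}\cong\mathscr U_{W\oplus W',J\oplus J'}\times
\Hom(W/J,J)^2.$$
The dimension of $M$ is $5\dim W+\dim W'$ in the first case and
$8\dim W+\dim W'$ in the second.
\end{proof}

\subsection{The counterexamples}
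\label{ss:Counterexamples}

\begin{theorem}
\label{th:Main}
Suppose that $G$ has type $A_m$ with $m\geq6$, $D_m$ with $m\geq5$, $E_6$,
$E_7$ or $E_8$, and let $0<\varepsilon<1$. There exist $\Lambda$-modules
$M$ of arbitrarily large dimension with the following properties, where
$e=(\dim M)^{2-\varepsilon}$.
\begin{enumerate}
\item
For each $n\geq1$, the variety $\mathbb G_n(M)$ has at least $(n+1)^e$
irreducible components, and
$\dim\textup H^{\textup{even}}(\mathbb G_n(M))\geq(n+1)^e$.
\item
For $n$ large, we have
$\dim\textup H^{\textup{odd}}(\mathbb G_n(M))\geq\frac12(n+1)^e$.
\item
No $T^\vee$-equivariant coherent sheaf on $\Gr$ satisfies \eqref{eq:BKK}
for all large $n$.
\end{enumerate}
In particular, Conjecture~\ref{cj:BKK} is false for $G$.
\end{theorem}

\begin{proof}
The Dynkin diagram of $G$ contains a subdiagram of type $A_6$ or $D_5$. We
fix an integer $d>2/\varepsilon$. Given a positive integer $\ell$, we take
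$S$ and $r$ as in Lemma~\ref{le:Behrend}. We apply successively
Proposition~\ref{pr:Invariant}, Lemma~\ref{le:TwoMaps} and
Proposition~\ref{pr:Transfer}. In view of Proposition~\ref{pr:Nodes}, the
result is a $\Lambda$-module $M$ and a subspace $K$ such that
$\mathscr U_{M,K}$ is the product of an affine space and of
$\mathscr C^h$. The intermediate spaces have dimensions
$$\dim V=(3d+17)(3\ell)^d,\qquad\dim W=(3d+16)\dim V,\qquad
\dim W'=2\dim V,$$
and therefore
\begin{equation}
\label{eq:Sizes}
h\geq\frac{\ell^{2d-2}}d\qquad\text{and}\qquad
(3\ell)^d\leq\dim M\leq8(3d+17)^2(3\ell)^d.
\end{equation}
Our choice of $d$ ensures that $2d-2>d(2-\varepsilon)$. So for $\ell$
large enough we have $h\geq e>\dim M$.

The first assertion now follows from Proposition~\ref{pr:Count} and
Lemma~\ref{le:Components}. The second follows from the first and from
Lemma~\ref{le:Euler}, and the third follows from the first and from
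Proposition~\ref{pr:Bound}.
\end{proof}

\begin{other}{Example}
To contradict the conjecture we only need $h>\dim M$. For $d=3$, the
estimates \eqref{eq:Sizes} read $h\geq\ell^4/3$ and
$\dim M\leq146016\,\ell^3$, so any $\ell>438048$ will do. These modules
are large, but their structure is simple. All the matrices $A_{\rho,j}$
and $B_j$ are diagonal, so $M$ is a direct sum of modules $M_a$ indexed by
the points $a\in S$. The dimension of $M_a$ does not depend on $\ell$, and
all paths of length three act by zero on it. The nodes come from triples
of summands $(M_a,M_c,M_b)$ in which $c$ is the midpoint of $a$ and $b$.
\end{other}

\begin{other}{Remark}
Our lower bound counts irreducible components. So the conjecture cannot be
repaired by keeping only the even cohomology, or the part of the homology
spanned by algebraic cycles, or by passing to intersection cohomology or
to Chow groups.
\end{other}

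\begin{other}{Remark}
In Lemma~\ref{le:TwoMaps}, the map $\phi$ only serves to record the
decomposition of $W$ into $s+3$ summands. Our charts are therefore also
charts of representations of the quiver with $s+3$ sources and one sink,
and the first assertion of Theorem~\ref{th:Main} holds for these
representations as well. Thus the bound $O(n^{\dim M})$ also fails for
path algebras of acyclic quivers, once one leaves the Dynkin case.
\end{other}

\end{document}
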